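\documentclass[12pt]{amsart}
\title{A short comparison of the \'etale open\\ and adic topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Chara}{\operatorname{Char}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

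\begin{document}

\begin{abstract}
Johnson, Walsberg, and Ye proved that, over the fraction field of a local domain $R$, the $R$-adic topology is at least as fine as the \'etale open topology when $R$ is Henselian, and at most as fine when $R$ is regular.
We give a short proof of both statements from the definitions and textbook algebra.
The first takes one substitution.
The second takes one descent, which shows that Julia Robinson's equation $y^\ell = 1 + tx^\ell$ forces $x$ to lie in $R$, in every dimension and characteristic.
\end{abstract}

\maketitle

\section{Introduction}
In this note $R$ is a commutative local domain other than a field, $\mfrak$ is its maximal ideal, and $K$ is its fraction field.
The set $V(K)$ of rational points of a $K$-variety $V$ carries two topologies.
One is the $R$-adic topology, which generalizes the topology of a valuation.
The other is the \'etale open topology, or $\Sa E_K$-topology, of Johnson, Tran, Walsberg, and Ye~\cite{JTWY}, which depends only on the field $K$.
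Both are defined in Section~\ref{section:conventions}.

Earlier comparisons of the two topologies for regular and quasi-excellent rings rest on Fact~\ref{fact:earlier}.
Its first part is a case of \cite[Theorem~6.15]{JTWY}.
Its second part is due to Jensen and Lenzing~\cite[pp.~52, 55]{JL} for Henselian $R$, and is extended to the stated form in \cite[Section~4]{JWY}.
We record it only for comparison and use neither part.

\begin{fact}
\label{fact:earlier}
\leavevmode
\begin{enumerate}
\item The topology of any discrete valuation on $K$ is refined by the $\Sa E_K$-topology.
\item Let $R$ be regular of dimension at least two, and let $\alpha \in K$.
Assume that either $\Chara(R/\mfrak) \ne 2$ and $1 + \alpha^4$ is a square in $K$, or $\Chara(R/\mfrak) = 2$ and $1 + \alpha^3$ is a cube in $K$.
Then $R$ contains $\alpha$ or $1/\alpha$.
\end{enumerate}
\end{fact}

Our purpose is to give a simpler proof of the main theorem of Johnson, Walsberg, and Ye.

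\begin{theorem}[{\cite[Theorem~1.2]{JWY}}]
\label{thm:main}
Let $V$ be any $K$-variety.
\begin{enumerate}
\item For Henselian $R$, every $\Sa E_K$-open subset of $V(K)$ is $R$-adically open.
\item For regular $R$, every $R$-adically open subset of $V(K)$ is $\Sa E_K$-open.
\end{enumerate}
So the two topologies coincide when $R$ is both Henselian and regular, for instance when $R = L[[t_1,\ldots,t_n]]$ with $L$ a field and $n \ge 1$.
\end{theorem}

The second claim is the harder one.
In \cite{JWY}, Fact~\ref{fact:earlier}.2 supplies an $\Sa E_K$-neighbourhood of zero inside $R \cup R^{-1}$.
Fact~\ref{fact:earlier}.1, applied to the localization of $R$ at a height one prime, then removes the unwanted inverses, and it also handles dimension one.
General results of \cite{JTWY} on systems of topologies carry the conclusion from $K$ to $V(K)$.
Dittmann, Walsberg, and Ye~\cite{DWY} later proved the analogue of Theorem~\ref{thm:main}.2 for quasi-excellent rings, using both parts of Fact~\ref{fact:earlier} together with Gabber's local uniformization.

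We use a different equation, for which the unwanted inverses never appear.

\begin{proposition}
\label{prop:key}
Let $R$ be regular, let $t \in \mfrak \setminus \mfrak^2$, and let $\ell \ge 3$ be an integer invertible in $R$.
If $\alpha,\beta \in K$ satisfy $\beta^\ell = 1 + t\alpha^\ell$, then $\alpha \in R$.
\end{proposition}

Theorem~\ref{thm:main}.2 follows at once, with no case division by dimension or characteristic.
The proposition is proved in full below.
The point is that the classical descent for Fermat's equation in polynomials still works with a prime coefficient $t$: from a solution of $a^\ell - b^\ell = tc^\ell$ with $a,b$ coprime non-units it produces a smaller such solution of the \emph{same} equation.
Hence one of $a,b$ is a unit, and since $t \in \mfrak$, so is the other.

The ingredients have the following sources.
Equations of this shape were used by Julia Robinson~\cite[\S 2]{Robinson} to define $\Zz_p$ in $\Qq_p$, and they are standard for discrete valuation rings; see \cite[Fact~1.3]{AK}.
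For the polynomial descent see Greenleaf~\cite{Greenleaf}.
The idea of controlling denominators in a regular local ring by a Fermat-type equation belongs to Jensen and Lenzing, whose results we quote from \cite{JWY,DWY}, and we claim no novelty for descent as a method in this setting.

Theorem~\ref{thm:main}.1 strengthens Pop's theorem~\cite{Pop} that $K$ is large when $R$ is Henselian.
Like \cite{JWY}, we begin by passing to a standard \'etale morphism.
The proof there continues with a Newton-type form of Hensel's lemma and a chain of neighbourhoods chosen by continuity.
We instead apply the familiar rescaling behind that lemma to all of the variables at once.
After this, the definition of Henselianity applies directly.

Proposition~\ref{prop:key} also shows that Robinson's existential definition remains valid in higher dimension, for example for $L[[t_1,\ldots,t_n]]$ with $t = t_1$.

\begin{corollary}
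\label{cor:definition}
If $R$ is regular and Henselian, and $t,\ell$ are as in Proposition~\ref{prop:key}, then the formula $\exists y\,(y^\ell = 1 + tx^\ell)$ defines $R$ in $K$.
\end{corollary}

One inclusion is the proposition.
For the other, if $\alpha \in R$ then $1$ is a simple root of $y^\ell - 1 - t\alpha^\ell$ modulo $\mfrak$, and this root lifts to $R$.

\subsection{Conventions and background}
\label{section:conventions}
A local ring is \textbf{Henselian} if, for each polynomial over it, every simple root in the residue field lifts to a root in the ring.
It is \textbf{regular} if it is Noetherian and its Krull dimension equals the least number of generators of its maximal ideal.
Two elements of a unique factorization domain (UFD) are \textbf{coprime} if all their common divisors are units.
We write $R^n$ for the Cartesian power of $R$.

By a $K$-variety we mean a separated scheme of finite type over $K$.
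If $\pi \colon X \to V$ is an \'etale morphism of $K$-varieties, then $\pi(X(K))$ is called an \textbf{\'etale image}.
These sets are the basic open sets of the \textbf{$\Sa E_K$-topology} on $V(K)$.
The \textbf{$R$-adic topology} on $K$ is the field topology whose basic open sets are the translates of the sets $\eps R$, for $\eps \in K^\times$.
It induces a topology on $V(K)$ as usual: for each affine open $U \subseteq V$ and closed embedding $U \subseteq \Aa^n$, the set $U(K)$ is open in $V(K)$ and carries the subspace topology from $K^n$.

Open immersions are \'etale, and \'etale morphisms are stable under composition and base change.
Apart from this, we use only the following two standard facts.

\begin{fact}[{\cite[Tag~02GT]{stacks}}]
\label{fact:standard}
Let $X \to \Spec A$ be \'etale.
Every point of $X$ has an open neighbourhood which is $A$-isomorphic to $\Spec A[y]_g/(f)$, for some $f,g \in A[y]$ such that $\partial f/\partial y$ is invertible in $A[y]_g/(f)$.
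\end{fact}

\begin{fact}
\label{fact:strict}
Let $R$ be regular and let $S$ be its strict Henselization.
\begin{enumerate}
\item $S$ is a Henselian local ring with maximal ideal $\mfrak S$ and separably closed residue field, and it is faithfully flat over $R$ \cite[Tag~07QM]{stacks}.
In particular $R \subseteq S$, and $IS \cap R = I$ for every ideal $I$ of $R$ \cite[(4.C)]{matsumura}.
\item $S$ is regular \cite[Tag~06LN]{stacks}, and is therefore a UFD \cite[Tag~0AG0]{stacks}.
\end{enumerate}
\end{fact}

We prove Theorem~\ref{thm:main} one point at a time, so we fix a $K$-variety $V$ and $p \in V(K)$.
Choose an affine open $U \subseteq V$ containing $p$, and a closed embedding $U \subseteq \Aa^n$ in which $p$ is the origin.
The sets
\[
B(\eps) = U(K) \cap \eps R^n \qquad (\eps \in K^\times)
\]
form an $R$-adic neighbourhood basis at $p$.
Thus Theorem~\ref{thm:main}.1 says that every \'etale image containing $p$ contains some $B(\eps)$, and Theorem~\ref{thm:main}.2 says that every $B(\eps)$ contains an \'etale image containing $p$.

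\section{Proof of Theorem~1.2.1}
\textbf{Here $R$ is assumed to be Henselian.}
Let $\pi \colon X \to V$ be an \'etale morphism of $K$-varieties and let $q \in X(K)$ lie over $p$.
Apply Fact~\ref{fact:standard} to $\pi^{-1}(U) \to U$ at $q$, and lift the resulting $f,g$ to polynomials in $K[x,y]$, where $x = (x_1,\ldots,x_n)$.
After shrinking $X$ around $q$ we have
\[
X(K) = \{ (\alpha,\beta) \in U(K) \times K : f(\alpha,\beta) = 0 \ne g(\alpha,\beta) \},
\]
the map $\pi$ is the first projection, and $\partial f/\partial y$ does not vanish at $q$.
Translate $y$ so that $q = (0,0)$, and multiply $f$ and $g$ by nonzero constants so that
\[
f(0,0) = 0, \qquad \frac{\partial f}{\partial y}(0,0) = 1, \qquad g(0,0) = 1.
\]
Choose a nonzero $\eps \in R$ such that $\eps\lambda \in \mfrak$ for every coefficient $\lambda$ of $f$ or $g$.
A common denominator multiplied by a nonzero element of $\mfrak$ will do.

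The substitution $(x,y) \mapsto (\eps^2 x, \eps y)$ fixes the monomial $1$, multiplies $y$ by $\eps$, and multiplies every other monomial by $\eps^k$ for some $k \ge 2$.
Hence
\[
\eps^{-1} f(\eps^2 x, \eps y) \in y + \mfrak[x,y]
\qquad\text{and}\qquad
g(\eps^2 x, \eps y) \in 1 + \mfrak[x,y].
\]
Take a point $\eps^2 a$ of $B(\eps^2)$, where $a \in R^n$.
The polynomial $\eps^{-1} f(\eps^2 a, \eps y) \in R[y]$ reduces to $y$ modulo $\mfrak$, so it has a root $b \in R$ by Henselianity.
Moreover $g(\eps^2 a, \eps b)$ lies in $1 + \mfrak$ and so is nonzero.
Thus $(\eps^2 a, \eps b) \in X(K)$.
This proves $B(\eps^2) \subseteq \pi(X(K))$. \qed

\section{Proof of Theorem~1.2.2}
\textbf{Here $R$ is assumed to be regular, $t \in \mfrak \setminus \mfrak^2$, and $\ell \ge 3$ is an integer invertible in $R$.}
Such a $t$ exists by Nakayama's lemma, and at least one of $3,4$ can serve as $\ell$.
Let $S$ be the strict Henselization of $R$ and let $\nfrak = \mfrak S$.
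We first extract what we need from Fact~\ref{fact:strict}.

\begin{lemma}
\label{lem:S}
\leavevmode
\begin{enumerate}
\item $S \cap K = R$.
\item $t$ is a prime element of $S$.
\item Every unit of $S$ is an $\ell$th power in $S$, and $y^\ell - 1 = \prod_{i=1}^{\ell} (y - \zeta_i)$ for elements $\zeta_i \in S$ whose pairwise differences are units.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r,r' \in R$ and $r/r' \in S$, then $r \in r'S \cap R = r'R$.
(2) We have $t \in \nfrak \setminus \nfrak^2$ because $\nfrak^2 \cap R = \mfrak^2$.
So $t$ is irreducible in the UFD $S$.
(3) For a unit $u$, the reduction of $y^\ell - u$ is separable, so it has $\ell$ distinct roots in $S/\nfrak$.
These lift to roots in $S$.
\end{proof}

\begin{lemma}
\label{lem:descent}
The equation $a^\ell - b^\ell = tc^\ell$ has no solution in $S$ in which $a$ and $b$ are coprime non-units.
\end{lemma}

\begin{proof}
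Given such a solution, put $d_i = a - \zeta_i b \in \nfrak$, so that
\[
d_1 d_2 \cdots d_\ell = tc^\ell .
\]
For $i \ne j$, a common divisor of $d_i$ and $d_j$ divides $(\zeta_i - \zeta_j) b$, hence $b$, hence also $a$.
So the $d_i$ are pairwise coprime non-units.
In particular they are nonzero, and $c \ne 0$.
We may therefore assume that our solution has been chosen so that $c$ has as few prime factors as possible, counted with multiplicity.

The prime $t$ divides some $d_i$; after renumbering, it divides $d_3$.
Replacing $d_3$ by $d_3/t$ in the list $d_1,\ldots,d_\ell$ gives pairwise coprime elements with product $c^\ell$.
By unique factorization, each of $d_1$, $d_2$, $d_3/t$ is a unit times an $\ell$th power.
Now consider the identity
\[
(\zeta_2 - \zeta_3)\, d_1 - (\zeta_1 - \zeta_3)\, d_2 = (\zeta_2 - \zeta_1)\, d_3 .
\]
Its coefficients are units, and units are $\ell$th powers, so it can be written as
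\[
a_1^\ell - b_1^\ell = t c_1^\ell,
\]
where $a_1,b_1,c_1 \in S$ and $a_1^\ell$, $b_1^\ell$, $c_1^\ell$ are unit multiples of $d_1$, $d_2$, $d_3/t$, respectively.
Then $a_1$ and $b_1$ are again coprime non-units.
Since $a_1^\ell c_1^\ell$ divides $c^\ell$ and $a_1$ is not a unit, $c_1$ has fewer prime factors than $c$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:key})]
Write $\beta = a/b$ with $a,b \in S$ coprime and $b \ne 0$, and set $c = b\alpha \in \Frac(S)$.
Then $tc^\ell = a^\ell - b^\ell \in S$.
If $c$ is written in lowest terms, the $\ell$th power of its denominator must therefore divide the prime $t$, so $c \in S$.
By Lemma~\ref{lem:descent}, one of $a,b$ is a unit.
As $a^\ell - b^\ell = tc^\ell \in \nfrak$, both are.
Hence $\alpha = c/b \in S \cap K = R$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}.2)]
Given $\eps \in K^\times$, let $X \subseteq U \times \Gg_m^n$ be defined by the equations
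\[
y_i^\ell = 1 + t\,(x_i/\eps)^\ell \qquad (i = 1,\ldots,n).
\]
The projection $X \to U$ is a base change of the coordinatewise $\ell$th power map $\Gg_m^n \to \Aa^n$, which is \'etale because $\ell \ne 0$ in $K$.
So the composite $\pi \colon X \to U \subseteq V$ is \'etale.
Taking all $x_i = 0$ and all $y_i = 1$ shows that $p \in \pi(X(K))$.
By Proposition~\ref{prop:key}, every $K$-point of $X$ has $x_i/\eps \in R$ for all $i$.
That is, $\pi(X(K)) \subseteq B(\eps)$.
\end{proof}

\section{Final remark}
The descent uses three linear factors and unique factorization, and Proposition~\ref{prop:key} can fail when either is missing.
It is false for $\ell = 2$: over $R = \Qq[[s,t]]$ the elements
\[
\alpha = \frac{2s}{s^2 - t}, \qquad \beta = \frac{s^2 + t}{s^2 - t}
\]
satisfy $\beta^2 = 1 + t\alpha^2$, but $\alpha \notin R$.
It is also false for the singular domain $\Cc[[a,b,c,t]]/(a^\ell - b^\ell - tc^\ell)$, where one can take $\alpha = c/b$ and $\beta = a/b$.
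So the argument above proves all of Theorem~\ref{thm:main}, but does not by itself give the quasi-excellent case treated in \cite{DWY}.

\begin{thebibliography}{JTWY24}

\bibitem[AK14]{AK}
S.~Anscombe and J.~Koenigsmann, \emph{An existential $\emptyset$-definition of $\Ff_q[[t]]$ in $\Ff_q((t))$}, J. Symb. Log. \textbf{79} (2014); arXiv:1306.6760.

\bibitem[DWY22]{DWY}
P.~Dittmann, E.~Walsberg, and J.~Ye, \emph{When is the \'etale open topology a field topology?}, arXiv:2208.02398.

\bibitem[Gre69]{Greenleaf}
N.~Greenleaf, \emph{On Fermat's equation in $\Cc(t)$}, Amer. Math. Monthly \textbf{76} (1969), 808--809.

\bibitem[JL89]{JL}
C.~U. Jensen and H.~Lenzing, \emph{Model theoretic algebra with particular emphasis on fields, rings, modules}, Gordon and Breach, 1989.

\bibitem[JTWY24]{JTWY}
W.~Johnson, C.-M. Tran, E.~Walsberg, and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. \textbf{26} (2024), 4033--4070.

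\bibitem[JWY21]{JWY}
W.~Johnson, E.~Walsberg, and J.~Ye, \emph{The \'etale open topology over the fraction field of a henselian local domain}, arXiv:2108.01868.

\bibitem[Mat80]{matsumura}
H.~Matsumura, \emph{Commutative algebra}, second ed., Benjamin/Cummings, 1980.

\bibitem[Pop10]{Pop}
F.~Pop, \emph{Henselian implies large}, Ann. of Math. (2) \textbf{172} (2010), 2183--2195.

\bibitem[Rob65]{Robinson}
J.~Robinson, \emph{The decision problem for fields}, The Theory of Models, North-Holland, 1965, pp.~299--311.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
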